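\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Classification of Backgrounds and Localized Waves for $n$-Component Mixed Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which dark solitons, breathers and rogue waves the Darboux transformation produces on the plane waves of the $n$-component nonlinear Schr\"odinger equations, for every $n$, all signs of the nonlinearity and distinct wave numbers. The generic backgrounds split into cells labelled by chord diagrams. Exactly $\frac{1}{n+d+1}\binom{n+1}{d+1}\binom{n+2d}{d}$ cells carry $d$ branches of dark solitons and $n-d$ rogue wave eigenvalues, counted with multiplicity. We give a necessary and sufficient condition for a list of rogue wave types to occur with given signs, and another for given amplitudes to admit wave numbers without rogue waves. We also prove that for $n\geq2$ every such plane wave carries an Akhmediev breather.
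\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger equation (NLSE) describes wave packets in optics, fluids, plasmas and condensates. Its localized waves on a plane wave are sorted by one sign. The focusing equation has breathers and rogue waves, and the defocusing equation has dark solitons. For coupled equations of Manakov type \cite{Manakov}, the answer also depends on the amplitudes and wave numbers of the background.

We first recall what is known for two components. Ling, Zhao and Guo \cite{LZG} classified the nonsingular Darboux solutions when $q_1$ is defocusing and $q_2$ is focusing. For amplitudes $c_1,c_2$ and wave numbers $a_1\neq a_2$, they found that rogue waves exist exactly when
\begin{equation}\label{old}
(a_1-a_2)^2>\big(c_1^{2/3}-c_2^{2/3}\big)^3 .
\end{equation}
They also showed that there is at most one conjugate pair of rogue wave eigenvalues, and that type-II rogue waves, which need a triple root, never occur. Baronio et al.\ \cite{Baronio} treated the defocusing case and related rogue waves to baseband modulational instability. Linear stability was studied in \cite{FMMW}, and for all signs in \cite{DLS}, where a numerically assisted classification shows generic instability. Adriazola and Biondini \cite{AB} recently proved that the branch points are local Riemann invariants of the dispersionless defocusing system. They list the $n$-component case as a problem for future work.

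For $n$ components, solution formulas are available for all signs \cite{DMKM,LZG2,Tsuchida}, but much less is known about when they apply. A focusing background has $n$ rogue wave eigenvalues \cite{LZ}, and special focusing backgrounds on which all of them merge are given in \cite{ZLY,ZHFW}. A defocusing background has at most $n-1$ \cite{QLZ}. We know of no classification for general $n$ and mixed signs. The discriminants used in \cite{LZG} quickly become unmanageable as $n$ grows.

In this work we classify the plane wave backgrounds of
\begin{equation}\label{nls}
\ii q_{j,t}+\frac12q_{j,xx}+\Big(\sum_{k=1}^ns_k|q_k|^2\Big)q_j=0,\qquad s_j=\pm1,\quad j=1,\dots,n,
\end{equation}
with $n_+$ focusing ($s_j=1$) and $n_-$ defocusing ($s_j=-1$) components. The new results are Theorems \ref{cells}--\ref{akh}. As in \cite{LZG}, the waves considered are those given by the Darboux transformation.

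We replace discriminants by the topology of the curve on which the spectral parameter is real. Describing a real rational function by such a curve, and rebuilding it by gluing, are ideas of Eremenko and Gabrielov \cite{EG} and of Natanzon, Shapiro and Vainshtein \cite{NSV}. Those papers assume that all critical points are real, or that all critical values are distinct. Here neither is assumed, but all poles must be real, with residues of given signs or given values.

Section 2 contains the classification, first for generic and then for arbitrary backgrounds. Section 3 verifies the general solution formula and shows that the waves can be superposed. Section 4 discusses the scope of the results.

\section{Darboux transformation and classification of background}

The seed solution is
\[
q_j[0]=c_je^{\ii\theta_j},\qquad \theta_j=a_jx-\Big(\frac12a_j^2-\sum_k\rho_k\Big)t,\qquad \rho_j=s_jc_j^2,
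\]
with $c_j>0$ and distinct real $a_j$. Put $b_j=-a_j$ and number the components so that $b_1<\dots<b_n$. A \emph{background} is thus a point $(b,\rho)$ of an open subset of $\R^{2n}$. The characteristic equation of the Lax pair is $\Lambda(\chi)=2\lambda$, where
\[
\Lambda(z)=z-\sum_{j=1}^n\frac{\rho_j}{z-b_j}.
\]
We count $b_0=\infty$ as a pole of $\Lambda$, with sign $s_0=1$. The derivative $\Lambda'$ has $2n$ zeros. With $\C_+=\{\im z>0\}$, we have
\begin{equation}\label{h}
\im\Lambda(z)=h(z)\,\im z,\qquad h(z)=1+\sum_j\frac{\rho_j}{|z-b_j|^2},\qquad h|_{\R}=\Lambda'|_{\R}.
\end{equation}

Let $E(z)=e^{\ii(zx+z^2t/2)}$, and let $\mathcal E$ be the span of the functions $\partial_z^mE(z)$ with $z\in\C_+$, $m\geq0$. A rational function $R$ of $\mathrm D=-\ii\partial_x$ with real poles acts on $\mathcal E$ by $R(\mathrm D)\partial_z^mE=\partial_z^m(R(z)E)$. The one-fold Darboux transformation then has the following form. It is the case $N=1$ of Theorem \ref{gram}.

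\begin{thm}[cf.\ \cite{LZG,LZG2,Tsuchida}]\label{one}
Let $0\neq\varphi\in\mathcal E$ satisfy $\Lambda(\mathrm D)\varphi=2\lambda\varphi$. Let $C\geq0$, with $C=0$ unless $\lambda$ is real. Then
\[
q_j=c_je^{\ii\theta_j}\Big(1-\frac{\ii\bar\varphi\psi_j}{\tau}\Big),\qquad \psi_j=(\mathrm D-b_j)^{-1}\varphi,\qquad \tau=C+\int_x^\infty|\varphi|^2dx,
\]
is a nonsingular solution of \eqref{nls}, and $\sum s_j|q_j|^2=\sum\rho_j+\partial_x^2\ln\tau$.
\end{thm}

There are three elementary choices of $\varphi$.
\begin{description}
\item[Dark soliton.] Take $\varphi=E(\chi)$ and $C>0$. This is allowed exactly when $\chi$ lies on
\[
\Gamma=\{z\in\C_+:\Lambda(z)\in\R\}=\{z\in\C_+:h(z)=0\}.
\]
The soliton has velocity $-\mathrm{Re}\,\chi$ and inverse width $\im\chi$.
\item[Breather.] Take $\varphi=E(\chi)+\alpha E(\mu)$, $\alpha\neq0$, and $C=0$. This requires $\Lambda(\chi)=\Lambda(\mu)$ for two distinct points $\chi,\mu\in\C_+$.
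\item[Rogue wave of type $\ell$.] Take $\varphi=P(\partial_\chi)E(\chi)$ with $\deg P=\ell\geq1$, and $C=0$. By Leibniz' rule this is allowed exactly when $\Lambda'(\chi)=\dots=\Lambda^{(\ell)}(\chi)=0$. Here $\varphi/E(\chi)$ is a polynomial in $x,t$ whose top part is a multiple of $(x+\chi t)^\ell$. So $q_je^{-\ii\theta_j}$ is rational and tends to $c_j(\bar\chi-b_j)/(\chi-b_j)$ as $x^2+t^2\to\infty$.
\end{description}

We call a zero of $\Lambda'$ in $\C_+$ a \emph{rogue point}. A rogue point of multiplicity $\ell$ carries rogue waves of types $1,\dots,\ell$.

The components of $\C_+\setminus\Gamma$ are called \emph{faces}. The sign $\sigma_F$ of a face $F$ is the sign of $h$ on it. Near $b_j$ the function $h$ has the sign $s_j$, so the points of $\C_+$ near $b_j$ lie in one face of that sign. We say that $b_j$ belongs to this face, and write $k_F$ for the number of poles belonging to $F$.

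\begin{thm}\label{faces}
Every face $F$ is simply connected, and $\sigma_F\Lambda$ maps it properly onto $\C_+$ with degree $k_F\geq1$. It contains exactly $k_F-1$ rogue points, counted with multiplicity. If $b_0$ does not belong to $F$, then
\begin{equation}\label{flux}
\sum_{b_j\text{ in }F}c_j^2=\frac1\pi\int_{\Gamma\cap\partial F}\im z\,|d\Lambda| .
\end{equation}
\end{thm}
\textbf{Proof:}
The face is a component of $\Lambda^{-1}(\sigma_F\C_+)$, so the map is proper and onto. For large $R$, the equation $\Lambda=\ii\sigma_FR$ has one root near each pole. By \eqref{h}, the root near $b_j$ lies in $\C_+$ exactly when $s_j=\sigma_F$. Hence the degree is $k_F$.

The function $V=\sigma_F\im\Lambda$ is harmonic in $\C_+$. If it is positive on a Jordan curve in $\C_+$, it is positive inside. So $F$ is simply connected, and the Riemann--Hurwitz formula gives $k_F-1$ critical points.

For \eqref{flux}, remove from $F$ small half-discs about its poles and apply Green's formula to $y=\im z$ and $V$. The integrand $y\partial_\nu V-V\partial_\nu y$ vanishes on $\R$ and equals $-y|\Lambda'|$ on $\Gamma$. On the semicircle $z=b_j+re^{\ii\vartheta}$ it equals $2c_j^2r^{-1}\sin^2\vartheta+O(r)$, whose integral tends to $\pi c_j^2$. $\square$

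\subsection{Case I: Generic backgrounds}

Call a background \emph{generic} if all real zeros of $\Lambda'$ are simple and no rogue point lies on $\Gamma$. By \eqref{h}, this says that $0$ is a regular value of $h$ on $\C\setminus\{b_1,\dots,b_n\}$. The condition is open. It is also dense, by Sard's theorem applied to the family $(b,\kappa\rho)$, $\kappa>0$.

For a generic background, $\{h=0\}$ is a compact smooth curve which crosses $\R$ transversally at the real zeros of $\Lambda'$. By the maximum principle it has no closed component in $\C_+$. So $\Gamma$ consists of $d$ disjoint arcs, which we call \emph{chords}, and $\Lambda'$ has $2d$ real zeros. Each chord is one branch of dark solitons. There are $n-d$ rogue points, counted with multiplicity.

Read the real axis from left to right. Write a dot for each pole and a pair of brackets for the ends of each chord. By Theorem \ref{faces} every face has a pole, so the result is a diagram in the following sense.

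A \emph{diagram} is a word of $n$ dots and $d$ properly nested pairs of brackets, in which each pair encloses a dot that no smaller pair encloses. We draw the pairs as chords, and place $b_0$ in the outer face. A diagram determines the signs: $s_j=1$ exactly when the $j$-th dot is enclosed by an even number of pairs. For $n=2$ the diagrams are
\[
\bullet\bullet,\quad (\bullet)\bullet,\quad \bullet(\bullet),\quad (\bullet\bullet),\quad (\bullet)(\bullet),\quad (\bullet(\bullet)),\quad ((\bullet)\bullet).
\]
Let $\mathcal B_D$ be the set of generic backgrounds with diagram $D$. It is open, by the implicit function theorem.

\begin{thm}\label{cells}
For every diagram $D$, the set $\mathcal B_D$ is homeomorphic to $\R^{2n}$. Thus the connected components of the set of generic backgrounds correspond bijectively to the diagrams.
\end{thm}
\textbf{Proof:}
We construct global coordinates on $\mathcal B_D$.

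\emph{Step 1: the real critical values.} Let $w\in\R^{2d}$ list the values of $\Lambda$ at the ends of the chords. The poles cut the boundary of a face $F$ into $k_F$ arcs. When $F$ is kept on the left, $\sigma_F\Lambda$ increases from $-\infty$ to $\infty$ along each arc.

This imposes one strict inequality on $w$ for each chord, and one for each pole-free real segment joining consecutive ends. The two faces along a chord give the same inequality, since both the direction and the sign are reversed. The inequalities depend only on $D$ and define an open convex cone $W_D$.

The chords and pole-free segments form a graph without cycles, because a cycle would enclose a face with no pole. So the inequalities are consistent, and $W_D\neq\emptyset$ for every diagram.

\emph{Step 2: the faces.} Let $\mathcal N_k$ be the set of functions
\[
f(\zeta)=\zeta-\sum_{l=1}^{k-1}\frac{r_l}{\zeta-\beta_l},\qquad r_l>0,\quad \beta_1<\dots<\beta_{k-1}.
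\]
Its parameters fill an open convex subset of $\R^{2k-2}$. A proper holomorphic self-map of $\C_+$ of degree $k$ that fixes $\infty$ is brought to this form by a unique increasing real affine change of $\zeta$.

Mark one pole in each face of $D$. Each face is a Jordan domain. So there is a unique conformal map $\phi_F:\C_+\to F$ which sends $\infty$ to the marked pole and satisfies $f_F:=\sigma_F\Lambda\circ\phi_F\in\mathcal N_{k_F}$. Define
\begin{equation}\label{theta}
\Theta:\mathcal B_D\to W_D\times\prod_F\mathcal N_{k_F},\qquad \Theta(b,\rho)=\big(w,(f_F)_F\big).
\end{equation}
There are $d+1$ faces and $n+1$ poles. The target therefore has dimension $2d+\sum_F(2k_F-2)=2n$.

\emph{Step 3: $\Theta$ is continuous.} The vector $w$ is continuous, and $\partial F$ varies continuously as a parametrized Jordan curve on the sphere. By Rad\'o's theorem \cite[Ch.~2]{Pom}, the Riemann map of $F$, normalized at an interior point, then varies continuously in the uniform norm on the closed disc. Hence so does the preimage of the marked pole.

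After this preimage is moved to $\infty$, the composition with $\sigma_F\Lambda$ varies continuously, locally uniformly in $\C_+$. It is a rational function of constant degree, so its coefficients are continuous. The final affine normalization is continuous as well.

\emph{Step 4: $\Theta$ is injective.} Let $\Lambda$ and $\tilde\Lambda$ have the same image. Put $\phi=\tilde\phi_F\circ\phi_F^{-1}$ on each closed face, so that $\tilde\Lambda\circ\phi=\Lambda$. This map preserves the marked pole and the cyclic order, so it sends each boundary arc to the corresponding arc. Since $w=\tilde w$, it sends chords to the corresponding chords.

The two definitions of $\phi$ on a chord agree, because $\tilde\Lambda$ is injective there. By Morera's theorem, $\phi$ is an automorphism of $\C_+$. It fixes $\infty$, and both $\Lambda$ and $\tilde\Lambda$ equal $z+o(1)$ there. So $\phi$ is the identity.

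\emph{Step 5: $\Theta$ is surjective.} Let $w$ and $(f_F)$ be given. For each face of $D$ take a copy of $\overline{\C_+}$, including $\infty$, with the function $g=\sigma_Ff_F$. Starting from the marked pole, match its $k_F$ boundary arcs between poles with those of $F$. On each arc, mark the points where $g$ takes the corresponding values of $w$. Since $w\in W_D$, these points occur in the order prescribed by $D$. The chords of $F$ thus become disjoint closed boundary intervals.

For each chord, glue its two intervals by equal values of $g$. The adjacency graph of the faces is a tree, so the result is a closed disc. Double it along its boundary and extend $g$ by complex conjugation.

We obtain a map from a sphere to $\C\cup\{\infty\}$. It is a local homeomorphism across the glued intervals, since the two faces have opposite signs. The same holds across the boundary of the disc, except at the end of a chord. There four half-discs meet and $g$ is locally two-to-one. So $g$ is a branched covering, and we pull back the complex structure by it.

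By uniformization, the sphere has a coordinate $z$ in which the disc is $\overline{\C_+}$, the doubling involution is $z\mapsto\bar z$, and $b_0=\infty$. Then $g$ is a real rational function with $n+1$ simple real poles. The face of $b_0$ is positive, so an increasing real affine change gives $g=z+o(1)$. Thus $g=\Lambda$ for a background in $\mathcal B_D$ with the given data.

By invariance of domain, $\Theta$ is a homeomorphism. Its target is a nonempty open convex subset of $\R^{2n}$. $\square$

\begin{thm}\label{count}
The number of cells with $d$ branches of dark solitons, $0\leq d\leq n$, is
\begin{equation}\label{Nnd}
\frac{1}{n+d+1}\binom{n+1}{d+1}\binom{n+2d}{d}.
\end{equation}
The interior of the set of backgrounds without rogue points is the union of the $\frac1{2n+1}\binom{3n}{n}$ cells with $d=n$. On each of these, the $2n$ real critical values of $\Lambda$ are global coordinates, with range $W_D$.
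\end{thm}
\textbf{Proof:}
Give weight $X$ to a dot and $Y$ to a pair of brackets. Let $H$ be the generating function of a pair together with its contents. The contents are a sequence of dots and such pairs, with at least one dot. Hence
\[
H=Y\Big(\frac1{1-X-H}-\frac1{1-H}\Big)=\frac{XY}{(1-H)(1-X-H)} .
\]
All diagrams have the generating function $(1-X-H)^{-1}$. For $d\geq1$, Lagrange inversion gives the coefficient of $X^nY^d$ as
\[
\frac1d[X^nH^{d-1}]\frac{X^d}{(1-H)^d(1-X-H)^{d+2}}
=\frac1d\binom{n+1}{d+1}[H^{d-1}](1-H)^{-n-d-2}
=\frac1d\binom{n+1}{d+1}\binom{n+2d}{d-1}.
\]
This equals \eqref{Nnd}. For $d=0$ there is one diagram.

A background with $2n$ simple real zeros of $\Lambda'$ is generic with $d=n$. Suppose instead that $\Lambda'$ has a multiple real zero. Replacing $\rho$ by $\kappa\rho$ moves the zeros to the solutions of $\Lambda'=1-1/\kappa$. Some of these are nonreal for $\kappa$ close to $1$ on a suitable side. This identifies the interior. For $d=n$ every $k_F$ equals $1$, so \eqref{theta} reduces to $w$. $\square$

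\medskip
The numbers \eqref{Nnd} also count noncrossing forests with $n+1$ vertices and $d$ edges \cite{FN}. The totals for $n=1,2,3,4$ are $2,7,33,181$. For the signs $(-,+)$, the cells $(\bullet)\bullet$ and $(\bullet(\bullet))$ are the two sides of the threshold \eqref{old}.

For nonreal $\lambda$, call a breather \emph{breather-I} if $\chi$ and $\mu$ lie in the same face, and \emph{breather-II} otherwise. Near a rogue point of a generic background both roots lie in one face, so only breather-I can degenerate to a rogue wave. This is the distinction made in \cite{LZG}. By Theorem \ref{faces}, breather-I needs a face with two poles, and breather-II needs two faces of the same sign.

On a generic background with $d$ chords we therefore have the following.
\begin{itemize}
\item There are $d$ branches of dark solitons and $n-d$ rogue points, counted with multiplicity.
\item Rogue waves and breather-I exist if and only if $d<n$.
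\item Breather-II exists if and only if $d\geq2$.
\end{itemize}

\subsection{Case II: Arbitrary backgrounds}

No genericity is assumed in this subsection.

\paragraph{Rogue wave solutions with prescribed signs.}
Call a partition of $\{0,1,\dots,n\}$ \emph{admissible} if $s_j$ is constant on each block and the partition is noncrossing. Noncrossing means that there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another.

\begin{thm}\label{mult}
Fix $s_1,\dots,s_n$ with $n_-\geq1$, and let $\ell_1,\dots,\ell_r$ be positive integers, $r\geq0$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some background with these signs has exactly $r$ distinct rogue points, of multiplicities $\ell_1,\dots,\ell_r$.
\item[(b)] The $\ell_i$ can be distributed among the blocks of an admissible partition so that those given to each block $B$ have sum at most $|B|-1$.
\end{enumerate}
If $n_-=0$, then (a) holds if and only if $\sum\ell_i=n$.
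\end{thm}
\textbf{Proof:}
\emph{(a) implies (b).} The main point is to account for rogue points on $\Gamma$. At such a point of multiplicity $\ell$, there meet $\ell+1$ negative sectors, alternating with $\ell+1$ positive ones. Form a graph whose vertices are the negative faces and the rogue points on $\Gamma$. Give it one edge for each negative sector, joining its rogue point to its face.

A cycle would give a Jordan curve in $\C_+$ on which $\im\Lambda\leq0$. This curve would pass through a rogue point with a positive sector on each side, which contradicts the maximum principle. So every component of the graph is a tree.

Consider a component with $m$ faces and with rogue points of multiplicities $\ell'_1,\dots,\ell'_u$. Counting its edges gives $\sum(\ell'_i+1)=m+u-1$, that is, $\sum\ell_i'=m-1$. Let $K$ be the union of the closures in $\C_+$ of its faces. By Theorem \ref{faces}, the total multiplicity of the rogue points in $K$ is
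\[
\sum_F(k_F-1)+m-1=\sum_Fk_F-1 .
\]

The sets $K$ and the positive faces are disjoint and path-connected, and they cover $\C_+$. Their sets of poles therefore form an admissible partition. The set with block $B$ contains rogue points of total multiplicity $|B|-1$. This proves (b).

\emph{(b) implies (a).} Merging blocks preserves the inequalities. So we may assume that the partition is maximal, meaning that no two blocks can be merged admissibly.

We first show, by induction on the number of blocks, that a maximal partition is the partition into faces of a diagram with the given signs. For one block this is clear. Otherwise take a block $B\not\ni0$ with $\max B-\min B$ least. Since the partition is noncrossing, $B$ is an interval $\{i+1,\dots,i+k\}$. By maximality its sign is opposite to $s_i$. Deleting $B$ leaves a maximal partition, which has a diagram. Insert a bracketed group of $k$ dots directly after the dot of $i$, or at the beginning if $i=0$. This gives the required diagram.

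Next we discard surplus poles. Since $n_-\geq1$, every face borders a chord. If a face $F$ has at least two poles, then one of them, $b\neq b_0$, is next to a chord along $\partial F$. Move the end of that chord across $b$, and enclose $b$ in a small new chord. The result is a diagram with the same signs. The face $F$ has lost $b$, which now has a face of its own, and the other faces keep their poles. Repeating this, we reach a diagram in which each $k_F-1$ equals the sum of the $\ell_i$ given to $F$. The new faces receive none.

For each $F$, take a polynomial $P$ of degree $k_F$ whose critical points have these multiplicities. For large $R$, the domain $\{|P|<R\}$ is simply connected and contains all of them. Conformal changes of variable in the source and target turn $P:\{|P|<R\}\to\{|\zeta|<R\}$ into an element $f_F\in\mathcal N_{k_F}$. The surjectivity of \eqref{theta} now gives the background.

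If $n_-=0$, then $\C_+$ is the only face and has $n+1$ poles. Theorem \ref{faces} gives necessity, and the last paragraph gives sufficiency. $\square$

\begin{cor}\label{cor}
Let $n_-\geq1$, and let $2v$ be the number of sign changes in $s_0,s_1,\dots,s_n,s_0$.
\begin{enumerate}
\item[(i)] The total multiplicity of the rogue points is at most $n-v$. Every number $0,1,\dots,n-v$ of simple rogue points occurs with these signs.
\item[(ii)] For any order of the signs, rogue waves of type $\ell$ exist on some background if and only if $\ell\leq\max(n_+,n_--1)$.
\item[(iii)] If only $n_\pm$ are fixed, a list of multiplicities occurs if and only if it splits into two sublists with sums at most $n_+$ and $n_--1$.
\end{enumerate}
\end{cor}
\textbf{Proof:}
(i) The function $\Lambda'$ changes sign between consecutive poles of opposite signs, so it has at least $2v$ real zeros. Conversely, take all positive indices as one block, and each of the $v$ runs of negative indices as a block. This partition is admissible and has $\sum(|B|-1)=n-v$.

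(ii) A block has at most $\max(n_++1,n_-)$ elements. All indices of one sign may form a block, with the others as singletons.

(iii) The sums of $|B|-1$ over the positive and the negative blocks are at most $n_+$ and $n_--1$. Both bounds are attained when the focusing components are listed first. $\square$

\medskip
For $n_+=n_-=1$ this gives the two nonexistence theorems of \cite{LZG}. For three components, type-II rogue waves exist for every signature except $(n_+,n_-)=(1,2)$. For example,
\[
b=(-1,0,1),\qquad \rho=\Big(\frac{125}{22},-\frac{16}{11},\frac{125}{22}\Big)
\]
gives $\Lambda'(2\ii)=\Lambda''(2\ii)=0$. The bounds (i) and (ii) alone do not decide the question. For $(n_+,n_-)=(3,2)$, the list $(3,1)$ occurs and $(2,2)$ does not.

\paragraph{Rogue wave solutions with prescribed amplitudes.}
By \eqref{old}, rogue waves of the two-component system can be removed by tuning the wave numbers exactly when $c_1>c_2$. We now find the condition for any $n$. Here the order of the wave numbers is free.

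\begin{thm}\label{amp}
Fix the signs $s_j$ and the amplitudes $c_j$.
\begin{enumerate}
\item[(a)] Distinct wave numbers without rogue points exist if and only if there is a tree on $\{0,1,\dots,n\}$ with the following property. Its edges join vertices of opposite signs and carry weights $A_e>0$ such that
\begin{equation}\label{tree}
\sum_{e\ni j}A_e=c_j^2,\qquad j=1,\dots,n.
\end{equation}
\item[(b)] Let $n_-\geq1$, and let $r$ be the least number of focusing components whose removal makes $\sum\rho_j$ negative. For all distinct wave numbers there are at least $r$ rogue points, counted with multiplicity. If no nonempty subset of the $\rho_j$ has sum zero, then some wave numbers give exactly $r$.
\end{enumerate}
\end{thm}
\textbf{Proof:}
(a) Suppose there are no rogue points. Then each face has exactly one pole, and $\Gamma$ has no singular points in $\C_+$. So $\Gamma$ is a finite union of disjoint cross-cuts, which may share real ends. Each cross-cut $e$ separates $\C_+$ and lies between faces of opposite signs. Hence the adjacency graph of the faces is a tree. By \eqref{flux}, the weights $A_e=\frac1\pi\int_e\im z\,|d\Lambda|$ satisfy \eqref{tree}.

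Conversely, given a tree, we show by induction on $n$ that $\Lambda'$ can be given $2n$ simple real zeros. The case $n=0$ is trivial. Take a leaf $j\neq0$, with neighbour $i$. We use the fact that simple real zeros stay simple and real under small real perturbations.

If $i=0$, then $s_j=-1$. Delete $j$, apply the induction hypothesis, and then let $b_j\to\infty$. The old zeros persist, and
\[
\Lambda'(b_j+\zeta)\to1-c_j^2/\zeta^2
\]
gives two more simple real zeros.

If $i\neq0$, then $i$ has another edge, so $c_i>c_j$. Delete $j$ and replace $\rho_i$ by $\rho_i+\rho_j$. The smaller tree satisfies \eqref{tree}, so the induction hypothesis applies. Now restore both components, with $b_j=b_i+\epsilon$. As $\epsilon\to0$ the old zeros persist, and
\[
\epsilon^2\Lambda'(b_i+\epsilon\zeta)\to\frac{\rho_i}{\zeta^2}+\frac{\rho_j}{(\zeta-1)^2}.
\]
The limit has the two simple real zeros $\zeta=c_i/(c_i\pm c_j)$. This completes the induction.

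(b) Let $F_0$ be the face of $b_0$. Multiply \eqref{flux} by $\sigma_F$ and add over all the other faces. Every arc of $\Gamma$ that does not border $F_0$ occurs twice, with opposite signs. Since $F_0\neq\C_+$, we obtain
\[
\sum_{b_j\text{ not in }F_0}\rho_j=-\frac1\pi\int_{\Gamma\cap\partial F_0}\im z\,|d\Lambda|<0 .
\]
The omitted components are focusing and there are $k_{F_0}-1$ of them. Hence $k_{F_0}-1\geq r$, and Theorem \ref{faces} gives the lower bound.

Now assume that no subset has sum zero, and remove $r$ focusing components so that the remaining sum is negative. We build a tree for the remaining components by induction. If all are defocusing, join each of them to $0$. Otherwise choose one component of each sign, and replace the two by a single component with the sum of their $\rho_j$. The hypotheses persist, so there is a tree. Identify the new vertex with the stronger of the two. Attach the weaker as a leaf, with weight its $c_j^2$. Then \eqref{tree} holds.

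The proof of (a) now gives $2(n-r)$ simple real zeros. Restore the $r$ removed components one at a time, each sufficiently far away. Each adds exactly one rogue point, near $b_j+\ii c_j$. $\square$

\medskip
In particular, if $\sum s_jc_j^2\geq0$, rogue waves exist for all distinct wave numbers. If $\sum s_jc_j^2<0$ and no subset has sum zero, they can be removed.

The condition on subsets cannot be dropped. Suppose that all $c_j=1$. Working inward from the leaves shows that all weights in \eqref{tree} are integers. Every $j\geq1$ is then a leaf attached to $0$, so $n_+=0$. Thus for equal amplitudes, one focusing component forces rogue waves for all distinct wave numbers, however many defocusing components there are.

\paragraph{Homoclinic orbit solutions.}
Take a breather with $\mu=\chi+\kappa$, where $\kappa\in\R\setminus\{0\}$. Then
\[
E(\mu)/E(\chi)=e^{\ii\kappa(x+(\chi+\kappa/2)t)} .
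\]
So $q_je^{-\ii\theta_j}$ is periodic in $x$ and tends to constants of modulus $c_j$ as $t\to\pm\infty$, at the rate $|\kappa|\,\im\chi$. This is the Akhmediev breather. Its leading term as $t\to-\infty$ is a growing mode of the linearized equations.

\begin{thm}\label{akh}
Every background, except those of the scalar defocusing equation, carries an Akhmediev breather. In particular, for $n\geq2$ every plane wave with distinct wave numbers is linearly unstable.
\end{thm}
\textbf{Proof:}
Suppose that $\Lambda(\chi+\kappa)\neq\Lambda(\chi)$ for all $\chi\in\C_+$ and all real $\kappa\neq0$. The functions $(\Lambda(z+\kappa)-\Lambda(z))/\kappa$ tend to $\Lambda'$ as $\kappa\to0$. By Hurwitz' theorem, $\Lambda'$ has no zeros in $\C_+$.

Hence every $z\in\C_+$ is a simple root of $\Lambda(\zeta)=\Lambda(z)$, and no other root has the same imaginary part. Let $\nu(z)$ be the number of roots with larger imaginary part, counted with multiplicity. The roots depend continuously on $z$, so $\nu$ is locally constant on $\C_+$. For $z=\ii R$ with $R$ large, the other roots are close to $b_1,\dots,b_n$. Therefore $\nu\equiv0$.

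Outside the scalar defocusing case, two of $s_0,\dots,s_n$ have the same value $\sigma$. For large $R$, the equation $\Lambda=\ii\sigma R$ then has two distinct roots in $\C_+$. Their imaginary parts differ, so $\nu\geq1$ at the lower one. This is a contradiction. $\square$

\section{General localized wave solution formula and coexistence of waves}

The following Gram formula is known in several equivalent forms \cite{DMKM,LZG2,LZG,LZ}. We verify it directly, so that the existence statements of Section 2 are self-contained.

\begin{thm}\label{gram}
Let $\varphi=(\varphi_1,\dots,\varphi_N)$ be a row of linearly independent elements of $\mathcal E$ with $\Lambda(\mathrm D)\varphi=\varphi S$, where $S$ is a constant matrix. Let $C$ be a constant positive semidefinite matrix with $S^\dag C=CS$. Put
\[
\psi_j=(\mathrm D-b_j)^{-1}\varphi,\qquad M=C+\int_x^\infty\varphi^\dag\varphi\,dx .
\]
Then $M$ is positive definite for all $x,t$, and $q_j=c_je^{\ii\theta_j}(1-\ii\psi_jM^{-1}\varphi^\dag)$ solves \eqref{nls}. Moreover, $\sum s_j|q_j|^2=\sum\rho_j+\partial_x^2\ln\det M$.
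\end{thm}
\textbf{Proof:}
For fixed $t$, the $\varphi_a$ are linearly independent analytic functions of $x$ which decay as $x\to+\infty$. So $M$ is positive definite. Put $\Omega=M^{-1}\varphi^\dag$ and $L=\ii\partial_t+\frac12\partial_x^2$. Since $M_x=-\varphi^\dag\varphi$,
\[
U:=\partial_x^2\ln\det M=-(\varphi\Omega)_x=-\varphi_x\Omega-\Omega^\dag\varphi_x^\dag-(\varphi\Omega)^2 .
\]

From $L\varphi^\dag=0$ we get $LM=-\varphi^\dag\varphi_x$. Applying $L$ to $M\Omega=\varphi^\dag$ gives $ML\Omega=\varphi^\dag(\varphi\Omega)_x$, so $L\Omega=-U\Omega$.

Next let $g_j=e^{\ii(a_jx-a_j^2t/2)}$ and $K_j=\ii g_j\psi_j=\int_x^\infty g_j\varphi\,dx$. Then $Lg_j=0$, $K_{j,x}=-g_j\varphi$ and $LK_j=-g_j\varphi_x$. It follows that $(L+U)(g_j-K_j\Omega)=0$, that is,
\[
\Big(L+\sum_k\rho_k+U\Big)q_j=0 .
\]

It remains to compute $\sum s_j|q_j|^2$. We have $\varphi_x=\ii(\varphi S+\sum\rho_j\psi_j)$ and $\psi_{j,x}=\ii(b_j\psi_j+\varphi)$. These show that the two sides of
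\[
\varphi^\dag\varphi+\sum_j\rho_j\psi_j^\dag\psi_j=\ii(S^\dag M-MS)
\]
have the same $x$-derivative. Both vanish at $x=+\infty$, so they are equal. Using this identity and $\sum\rho_j\psi_j=-\ii\varphi_x-\varphi S$, we obtain
\begin{align*}
\sum_j\rho_j\big(|1-\ii\psi_j\Omega|^2-1\big)
={}&(-\varphi_x\Omega+\ii\varphi S\Omega)+(-\Omega^\dag\varphi_x^\dag-\ii\Omega^\dag S^\dag\varphi^\dag)\\
&+\ii\Omega^\dag S^\dag\varphi^\dag-\ii\varphi S\Omega-(\varphi\Omega)^2=U .
\end{align*}
This proves both assertions. $\square$

\medskip
Take $S$ and $C$ diagonal. The theorem then superposes any finite family of the waves of Section 2 whose functions $\varphi_a$ are linearly independent, and the result is nonsingular. In particular, all the rogue waves of a list allowed by Theorem \ref{mult} can appear in one solution, together with dark solitons from every chord and with breathers. Jordan blocks in $S$ give the high-order waves.

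\section{Discussions and Conclusions}

The classification in \cite{LZG} for two distinct wave numbers has been extended to any number of components and any signs. The two regions separated by \eqref{old} become the cells of Theorems \ref{cells} and \ref{count}. The exclusion of a second rogue point and of triple roots becomes the realization criterion of Theorem \ref{mult}. The condition $c_1>c_2$ becomes the tree condition of Theorem \ref{amp}. Homoclinic orbits, for which \cite{LZG} gives a method of search and an example, always exist by Theorem \ref{akh}.

Three limits should be noted. First, the nonexistence statements concern the Darboux solutions of Section 2, and we make no claim about other solutions. Second, the walls between cells include backgrounds with a rogue point on $\Gamma$. Across such a wall the dark soliton branches reconnect, while the number of rogue points stays the same. We have not counted the larger regions obtained by erasing these walls. Third, the wave numbers are assumed distinct. If some coincide, Theorem \ref{gram} remains valid and $\Lambda$ depends only on the sums of the corresponding $\rho_j$, so our results apply to the merged background. The additional waves with a bright part that then appear \cite{LZG,Tsuchida} are not classified here.

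\end{document}
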